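# Near-Optimal Algorithm for Inferring a Path from Random Walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many random walks are needed to learn the edge labels of a path with $n$ edges, when only the labels seen along each walk are reported. One walk yields the shortest consistent path in linear time, but this is usually not the path on which the walk took place. This paper gives an algorithm that recovers every labeled path exactly, with number of walks and running time $\exp(\exp(O(\sqrt{\log n\log\log n})))=\exp(n^{o(1)})$. We also show that $\exp(\exp(\Omega(\sqrt{\log n})))$ walks are necessary, even for two labels.

## 1. Introduction

Aslam and Rivest [1] introduced graph inference from a walk as a way to learn the structure of a Markov chain from its output. A walker moves on an unknown edge-labeled graph, and we see only the labels that it passes. They asked for the smallest graph that can produce this output, and found it in polynomial time for paths and cycles. For a walk from one end of a path to the other, the answer is obtained by contracting substrings $yy^{\mathrm R}y$, called Z-shapes, to $y$. Raghavan [2] gave a faster algorithm and proved NP-hardness for degree bounds above two. Narisada, Hendrian, Yoshinaka and Shinohara [3] reached linear time with an online algorithm.

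These algorithms do not identify the path that produced the output unless its label is free of Z-shapes. For example, every end-to-end walk on $\mathtt{aaab}$ or on $\mathtt{abbb}$ reduces to $\mathtt{ab}$. To tell such paths apart, we must use the distribution of the output. The elementary method is to wait for a random walk that never turns back, which takes about $2^n$ attempts on a path with $n$ edges.

In probability theory, questions of this kind are known as scenery reconstruction; see Benjamini and Kesten [4]. Howard [5] showed that an infinitely long walk determines a periodic labeling of $\mathbb Z$, while Lindenstrauss [6] constructed labelings of $\mathbb Z$ that cannot be distinguished. Matzinger and Rolles [7] recovered a piece of a *random* labeling from polynomially many observations. We know of no earlier bound of the form $\exp(n^{o(1)})$ for arbitrary labelings.

Our main result is an algorithm that infers every path from independent random end-to-end walks within such a bound (Theorem 1). A lower bound (Theorem 2) shows that it is close to optimal. Together they show that the number of walks required in the worst case is
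$$\exp\bigl(\exp\bigl((\log n)^{1/2+o(1)}\bigr)\bigr).$$

**Table 1.** Inference of a path with $n$ edges from end-to-end walks.

| | Path found | Number of walks |
|---|---|---|
| Z-shape contraction [1, 2, 3] | shortest consistent | $1$ |
| Waiting for a straight walk | true | $2^{O(n)}$ |
| Theorem 1 (also running time) | true | $\exp(\exp(O(\sqrt{\log n\log\log n})))$ |
| Theorem 2 (lower bound) | true | $\exp(\exp(\Omega(\sqrt{\log n})))$ |

The closest techniques come from trace reconstruction, where a string is observed through random deletions. Burudgunte, Valiant and Wang [8] obtained a quasipolynomial sample bound for that problem, which was sharpened and made algorithmic in [9, 10]. From [8] we take the induction over scales around the first unknown position, and the principle that a sequence with an abrupt start has few tiny Fourier coefficients. From [9] we take the idea of passing a phase between neighboring frequencies with products of four factors.

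Those arguments use the fact that a product of local statistics of a trace is again observable. We have no such fact for a walk, which cannot be copied and does not reveal its direction. Our local statistics are therefore matrices, which we multiply with symmetric kernels between them. The two main new steps recover the lost directions in such products (Lemma 6) and descend one scale for arbitrary banded matrices (Proposition 1). Because the second step does not require the matrices to come from strings, it also gives an algorithm that avoids searching over all strings.

## 2. Preliminaries

The $i$-th letter of a string $x$ is $x[i]$, and its reversal is $x^{\mathrm R}$. A *palindrome* is a string equal to its reversal. We write $\log$ for the binary logarithm and $\mathrm i$ for the imaginary unit.

We use two classical facts. The first is the Poisson–Jensen inequality [11]. Let $U$ be continuous on a closed half-plane and holomorphic inside, with $|U|\le e^{A}$, and suppose $|U(z_0)|\ge e^{-A'}$ at an interior point. Then, for $A,T>0$,
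$$\text{the boundary set where }|U|<e^{-T}\text{ has harmonic measure at most }\frac{A+A'}{A+T}\text{ from }z_0.\tag{1}$$
This harmonic measure is the Cauchy distribution centered at the boundary point nearest to $z_0$, with scale equal to the distance to that point.

The second is Jackson's theorem [12]. For $d\ge2k$, a smooth function $g$ on $[0,1]$ is within $(C/d)^k\max|g^{(k)}|$ of a polynomial of degree $d$, where $C$ is absolute. Chebyshev interpolation attains this bound up to a factor $O(\log d)$.

### Path inference from random walks

The *path of* $x\in\Sigma^n$ has vertices $0,\dots,n$, and its edge $\{i-1,i\}$ has label $x[i]$. A *random end-to-end walk* starts at $0$, repeatedly moves to a uniformly chosen neighbor, and stops on reaching $n$. Its expected length is $n^2$. A *sample* is the sequence of labels along such a walk. The problem is to find $x$ from $n$ and independent samples. The alphabet is arbitrary, since each sample shows all the letters of $x$.

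We assume that $n$ is sufficiently large, and put
$$\Lambda=\bigl\lceil C_0\sqrt{\log n\log\log n}\,\bigr\rceil,\qquad M=2^\Lambda .$$
The constant $C_0\ge1$ is fixed in Section 3.4, and the constants in our lemmas do not depend on it. Note that $\log n\le\Lambda^2$ and $M\le n\le e^M$.

In a hypothesis, $K\ll N$ means that $\Lambda^5\le K$ and $K\Lambda^b\le N\le M$ for a sufficiently large constant $b$. A proof may therefore insert a bounded number of parameters $K\ll K_1\ll\dots\ll N$. We take each inserted parameter to be the previous one times a fixed power of $\Lambda$. Factors $n^{O(1)}$ are at most $e^{K/\Lambda}$.

The following cutoff function is the standard construction associated with Ingham [13].

**Lemma 1.** *There is an even smooth function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1,1]$, vanishes outside $(-2,2)$, and satisfies $\sum_{k\in\mathbb Z}\chi(u-3k)=1$ and $|\chi^{(k)}|\le(O(k^2))^k$ for $k\ge1$. Moreover, let $\rho>0$, $\Lambda^5\le K\le M^2$, and let $\gamma$ be real with $|\gamma|\rho\le K/\Lambda^4$. Then*
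$$\Bigl|\chi(u/\rho)e^{\gamma u}-\int_{|\xi|\le K/\rho}e^{\mathrm i\xi u}\,d\mu(\xi)\Bigr|\le e^{-K/\Lambda^3}\qquad(u\in\mathbb R)$$
*for a complex measure $\mu$ of total variation $O(e^{2|\gamma|\rho})$.*

*Proof.* Let $\alpha_k=1/(10k\log^2(k+1))$, so that $\sum_{k\ge1}\alpha_k<1/2$. Convolve the indicator of $[-3/2,3/2]$ with the uniform probability densities on all the intervals $[-\alpha_k,\alpha_k]$. Differentiating the first $k$ densities gives $|\chi^{(k)}|\le\alpha_k^{-k}$. The other properties in the first sentence are immediate.

The Fourier transform of $\chi(u)e^{\gamma\rho u}$ at $\xi$ has modulus at most
$$3e^{2|\gamma|\rho}\prod_k\min\{1,1/(\alpha_k|\xi|)\}.$$
For large $|\xi|$, at least $c|\xi|/\log^2|\xi|$ factors are below $1/e$, where $c>0$ is a constant. Apply Fourier inversion, discard $|\xi|>K$, and rescale. ∎

## 3. Path inference algorithm

Throughout this section, $h$ is a positive integer. Whenever $H$ appears, it denotes the next scale $H=Mh\le n$.

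### 3.1. Small weights

A *weight* is a finitely supported function $\nu:\mathbb Z^k\to\mathbb C$ with $k=O(1)$ and $\|\nu\|=\sum_u|\nu(u)|\le n^{O(1)}$. Put $\hat\nu(\xi)=\sum_u\nu(u)e^{\mathrm i\xi\cdot u}$.

**Definition 1.** A weight $\nu$ is *$N$-small at scales* $(\rho_1,\dots,\rho_k)$ if $|\hat\nu(\xi)|\le e^{-N}$ whenever $|\xi_j|\le N/\rho_j$ for all $j$.

Smallness is preserved when $N$ decreases or a scale increases.

**Lemma 2.** *Let $\nu$ be $N$-small and $K\ll N$. Let $\lambda$ be an affine function with linear coefficients $O(1)$ that involves only variables of scale $O(\rho)$. Then $\chi(\lambda/\rho)\nu$ is $K$-small at the same scales.*

*Proof.* Expand $\chi(\lambda/\rho)$ by Lemma 1 with parameter $N/\Lambda$. Each term shifts the $j$-th frequency by at most $N/(2\rho_j)$. The required Fourier coefficients are thus at most $O(e^{-N})+\|\nu\|e^{-N/\Lambda^4}$. ∎

The next two lemmas decrease the scale of a variable that is confined to a few short intervals.

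**Lemma 3.** *Let $h\le L\le n^{O(1)}$. Let $E\subset\mathbb R$ have diameter at most $L$ and consist of $O(1)$ intervals at mutual distance at least $h$, each of length $O(h)$ and at most $L/10$. Suppose that on each interval $f$ equals either $0$ or $e^{\mathrm i\theta u}$, where $|\theta|\le K/h$. If $K\ll N$, there is*
$$F(u)=\sum_{|k|\le N}c_ke^{\mathrm iku/L}\quad\text{with}\quad\sum_k|c_k|\le e^N\quad\text{and}\quad|F-f|\le e^{-K}\text{ on }E.$$

*Proof.* We use induction on the number of intervals. For one interval with center $u_0$, put $z=e^{\mathrm i(u-u_0)/L}-1$ and expand $e^{\mathrm i\theta(u-u_0)}=(1+z)^{\theta L}$ binomially. On $E$ we have $|z|\le1/20$ and $|\theta Lz|=O(K)$. The $k$-th term is therefore at most $(e/20+O(K)/k)^k$. Truncation at degree $O(K)$ gives the required accuracy, with coefficient sum $n^{O(K)}$.

For several intervals, let $w$ be the diameter of $E$. The widest gap has length at least a constant times $w$. Let $u_0$ be its midpoint, and put $y(u)=\sin((u-u_0)/L)/\sin(w/L)$. On $E$, the function $y$ lies in $[-1,1]$, is bounded away from zero, and has the sign of $u-u_0$.

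Choose $2K\ll K_1\ll N$. By induction there are approximations $F_-$ and $F_+$ on the two sides, with error $e^{-2K}$, degree $K_1$ and coefficient sum $e^{K_1}$. Put
$$S=\sum_{k>d/2}\binom dk\Bigl(\frac{1+y}2\Bigr)^k\Bigl(\frac{1-y}2\Bigr)^{d-k}.$$
By Hoeffding's inequality, for a suitable $d=O(K_1)$ this is within $e^{-2K_1}$ of the indicator of $u>u_0$ on $E$. Its coefficient sum is $n^{O(d)}$. Take $F=SF_++(1-S)F_-$. ∎

**Lemma 4.** *Let $\nu$ be supported in $[-H/2,H/2]^k$ and $N$-small, where each scale is $h$ or $H$. Let $u$ be a variable of scale $H$. Suppose that, on the support, $u$ is within $O(h)$ of one of $O(1)$ linear forms with coefficients $O(1)$ in the variables of scale $h$. If $K\ll N$, then $\nu$ is $K$-small with the scale of $u$ changed to $h$.*

*Proof.* Choose $2K\ll K_1\ll N$. Split $\nu$ by the partition of unity $\prod_j\chi(v_j/h-3k_j)$ in the variables $v_j$ of scale $h$. There are $M^{O(1)}$ nonzero pieces, and each is $2K_1$-small by Lemma 2.

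On one piece, $u$ lies in $O(1)$ subintervals of $[-H/2,H/2]$ of length $O(h)$. Merge those at distance less than $h$. For $|\theta|\le K/h$, replace $e^{\mathrm i\theta u}$ on this piece by the polynomial of Lemma 3, with $L=H$ and parameters $2K$ and $K_1$. Summing over the pieces bounds the required coefficient by $e^{-2K}\|\nu\|+M^{O(1)}e^{-K_1}$. ∎

We also need a form of the abrupt start principle of [8].

**Lemma 5.** *Let $K\ll N$, $\Theta=K\Lambda^5/h$ and $0\le\gamma\le K/(2h)$. Let $u:\mathbb Z\to\mathbb C$ vanish for $r<-h$ and satisfy $\sum_r|u(r)|e^{-\gamma r}\le e^K$. Suppose that*
$$\Bigl|\sum_r\chi(r/\rho)e^{\mathrm i\xi_0r}u(r)\Bigr|\ge e^{-K}$$
*for some $\rho\in[h,3h]$ and $|\xi_0|\le K/h$. Then $|\sum_ru(r)e^{(\mathrm i\xi-\gamma)r}|\ge e^{-N}$ for all $\xi\in[-2\Theta,2\Theta]$ outside a set of length $\Theta/10$.*

*Proof.* The function $U(z)=\sum_ru(r)e^{-z(r+h)}$ is bounded by $e^K$ on $\operatorname{Re}z\ge\gamma$. Put $\gamma_0=K/h$. Write the assumed sum as the pairing of $\chi(r/\rho)e^{\gamma_0r}$ with $u(r)e^{(\mathrm i\xi_0-\gamma_0)r}$, whose $\ell^1$ norm is at most $e^{2K}$. Expand the first factor by Lemma 1 with parameter $3K\Lambda^4$. The measure has total variation $O(e^{6K})$, so $|U(\gamma_0-\mathrm i\xi_1)|\ge e^{-9K}$ for some $|\xi_1|\le\Theta$.

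By (1), the exceptional set has harmonic measure at most $10K/N$ from this point. On $[-2\Theta,2\Theta]$ the density of that measure is at least $\gamma_0/(20\pi\Theta^2)$. The exceptional length is therefore at most $200\pi\Lambda^5\Theta K/N\le\Theta/10$. ∎

### 3.2. Composites and directions

An *$h$-matrix* is a real matrix $X$ indexed by $\mathbb Z\times\mathbb Z$, with absolute row and column sums at most $1$, such that $X(r,r')=0$ for $|r-r'|>h$. Its *left part* consists of the entries with $r<-h$ or $r'<-h$. Its *view* is
$$V_h[X](\xi,\eta)=\sum_{r,r'}\chi(r/h)X(r,r')e^{\mathrm i\xi r+\mathrm i\eta r'} .$$
Two $h$-matrices are *$N$-close* if their views differ by at most $e^{-N}$ for all $|\xi|,|\eta|\le N/h$.

**Definition 2.** A *filter* is a matrix
$$\Phi_\xi(r,r')=H^{-1}\chi\bigl(10(r'-r)/H\bigr)\cos\bigl(\xi(r'-r)\bigr),\qquad|\xi|\le M/h.$$
A *composite* $B$ is an expression
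$$B(X)=X_1\Phi_{\xi_1}X_2\cdots\Phi_{\xi_{m-1}}X_m,\qquad1\le m\le4,$$
in which each $X_j$ is specified to be $X$ or its transpose.

The bandwidths of the factors sum to at most $4h+3H/5<H$. Hence $B(X)$ is an $H$-matrix, and its left part is determined by the left part of $X$.

The filters are even, so a composite sees only the lengths of the gaps between its factors. We now show that the signs can be recovered.

Let $X$ and $Y$ be $h$-matrices. Fix $m\le4$ and the same choice of transposes in $X_1,\dots,X_m$ and $Y_1,\dots,Y_m$. Give a tuple $(r_1,r_1',\dots,r_m,r_m')$ the value $\prod_jX_j(r_j,r_j')-\prod_jY_j(r_j,r_j')$ and the coordinates
$$t=r_1,\qquad s_j=r_{j+1}-r_j'\quad(1\le j<m),\qquad D=r_m'-r_1 .$$
Put $R_m=H/20^m$. Let $\nu(t,s,D)$ be the sum of the values of all tuples with these coordinates, multiplied by the window $\chi(t/R_m)\prod_j\chi(s_j/R_m)$. On the support of $\nu$,
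$$|D-s_1-\dots-s_{m-1}|\le4h.\tag{2}$$

**Lemma 6.** *Suppose that the $H$-matrices $B(X)$ and $B(Y)$ are $N$-close for every composite $B$. If $K\ll N$, then $\nu$ is $K$-small with scale $H$ for $t$ and scale $h$ for all other variables.*

*Proof.* We use induction on $m$. In this proof, *small* means $N/\Lambda^{O(1)}$-small, and the variables other than $t$ have scale $h$ unless stated otherwise. Let $\sigma_j$ act on weights by changing the sign of $s_j$ while fixing $t$, $D$ and the other gaps. Put
$$\nu_j=(1+\sigma_{j+1})\cdots(1+\sigma_{m-1})\nu .$$
We show in turn that $\nu_0,\dots,\nu_{m-1}=\nu$ are small.

*Step 1: the weight $\nu_0$.* First define $\nu_0$ with the wider window $\chi(t/H)\prod_j\chi(10s_j/H)$. Its transform at $(\tau,\xi,\theta)$ is then $(2H)^{m-1}$ times the difference of the views of $B(X)$ and $B(Y)$ at $(\tau-\theta,\theta)$, where $B$ has filters $\Phi_{\xi_j}$. So it is small with $D$ at scale $H$. Lemma 2 inserts the actual window, on whose support the wider one equals $1$.

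By (2), on the support of $\nu_0$ the variable $D$ is within $4h$ of one of the forms $\sum_j\pm s_j$. Lemma 4 shows that $\nu_0$ is small.

*Step 2: cutting at the $j$-th gap.* Cut each tuple after $r_j'$. The two parts have starting points $t$ and $t'=r_{j+1}$, and displacements $D_1$ and $D_2$. Give them the windows of widths $R_j$ and $R_{m-j}$. By induction, the weights that $X$ and $Y$ give to either part have a small difference. Hence their tensor products also have a small difference.

Put $E=D-s_j=D_1+D_2$. Since $s_j=t'-t-D_1$, we have
$$\tau t+\zeta s_j+\theta E=(\tau-\zeta)t+\zeta t'+(\theta-\zeta)D_1+\theta D_2 .$$
Thus, in the coordinates $(t,s,E)$, this difference is small with $s_j$ at scale $H$.

Insert the window of $\nu$ by Lemma 2. On its support $|t'|\le8R_m+4h\le R_{m-1}$, so the earlier windows equal $1$ and we obtain $\nu$ itself. The operations $\sigma_k$ with $k>j$ fix $E$. It follows that $\nu_j$, in the coordinates $(t,s,E)$, is small with $s_j$ at scale $H$.

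*Step 3: the sign of $s_j$.* Assume that $\nu_{j-1}=\nu_j+\sigma_j\nu_j$ is small. Define
$$G=\prod\Bigl(1-\chi\Bigl(\frac{D+s_j-\sum_{k\ne j}\pm s_k}{4h}\Bigr)\Bigr),$$
where the product is over all choices of signs. By (2), $G$ vanishes on the support of $\sigma_j\nu_j$. Hence $G\nu_j=G\nu_{j-1}$, which is small by Lemma 2. Changing between $D$ and $E$ costs only a constant factor when all gaps have scale $h$.

By Step 2, the remainder $(1-G)\nu_j$ is therefore small in the coordinates $(t,s,E)$ with $s_j$ at scale $H$. On its support, both $D+s_j$ and $D-s_j$ are within $8h$ of signed sums of the other gaps. So $s_j$ is within $8h$ of half the difference of two such sums. Lemma 4 changes its scale to $h$. Adding the two parts shows that $\nu_j$ is small. ∎

### 3.3. Descending one scale

**Proposition 1.** *Let $X$ and $Y$ be $h$-matrices with the same left part, and let $K\ll N$. If $B(X)$ and $B(Y)$ are $N$-close for every composite $B$, then $X$ and $Y$ are $K$-close.*

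*Proof.* Choose $K\ll K_1\ll\dots\ll K_5\ll N$ and put $\rho=R_4/10^4$. Suppose that the conclusion fails. Then there are $|\xi_0|,|\eta|\le K/h$ such that the functions
$$f_Z(r)=\sum_{r'}Z(r,r')e^{\mathrm i\eta r'}\quad(Z\in\{X,Y\}),\qquad w=f_X-f_Y$$
satisfy
$$\Bigl|\sum_r\chi(r/h)e^{\mathrm i\xi_0r}w(r)\Bigr|>e^{-K}.\tag{3}$$
We have $|f_Z|\le1$, and $w(r)=0$ for $r<-h$.

*Step 1: amplitudes.* For $|\theta|\le2K_1/h$, put
$$v_Z(r')=\sum_r\chi(r/\rho)e^{\mathrm i\theta r}Z(r,r'),\qquad C_Z(s)=\sum_rv_Z(r)f_Z(r+s).$$
The function $v_Z$ is bounded by $1$ and supported in $[-3\rho,3\rho]$. An *amplitude at $\theta$* is a pair $(a_X,a_Y)$ of one of the two kinds
$$a_Z=\sum_r\chi(r/\rho)e^{\mathrm i\theta r}f_Z(r),\qquad a_Z=\sum_s\chi\Bigl(\frac s{500\rho}\Bigr)e^{\mathrm i\xi s}C_Z(s)\quad(|\xi|\le K_4/h).$$
For amplitudes $a$ at $\theta$ and $a'$ at $\theta'$, we claim that
$$|a_X-a_Y|\le e^{-K_5}\qquad\text{if }|\theta+\eta|\le K_5/H,\tag{4}$$
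$$|a_X\overline{a'_X}-a_Y\overline{a'_Y}|\le e^{-K_5}\qquad\text{if }|\theta-\theta'|\le K_5/H,\tag{5}$$
$$\bigl||\hat v_X(\xi)|^2-|\hat v_Y(\xi)|^2\bigr|\le e^{-K_5}\qquad\text{if }|\xi|\le K_5/h.\tag{6}$$

For two amplitudes of the second kind, take $m=4$ and transpose the last two factors. The difference in (5) is the sum of the values of all tuples, multiplied by
$$\chi\Bigl(\frac t\rho\Bigr)\chi\Bigl(\frac{t+D}\rho\Bigr)\chi\Bigl(\frac{s_1}{500\rho}\Bigr)\chi\Bigl(\frac{s_3}{500\rho}\Bigr)\,e^{\mathrm i((\theta-\theta')t-\theta'D+\xi s_1-\eta s_2+\xi's_3)} .$$
By (2), the window of $\nu$ equals $1$ on all contributing tuples. Lemmas 6 and 2 give (5). For an amplitude of the first kind, omit one factor and its gap.

The same argument gives (4), with $m\le2$ and frequencies $\theta+\eta$ for $t$ and $\eta$ for $D$. Finally, (6) is the calculation for two amplitudes of the first kind, with $\xi$ in place of $\eta$.

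*Step 2: an abrupt start near each frequency.* Fix $|\theta_0|\le K_1/h$, and put
$$u(r)=\sum_{r'}(X-Y)(r,r')\,\chi\Bigl(\frac{r'}{3h}\Bigr)e^{\mathrm i\eta r'} .$$
This function is supported in $[-7h,7h]$ and equals $w$ on $[-2h,2h]$. If $e^{\mathrm i\theta_0r}u(r)$ were $K_2$-small at scale $H$, Lemmas 4 and 2 would make $\chi(r/h)e^{\mathrm i\theta_0r}w(r)$ $2K_1$-small at scale $h$. This contradicts (3).

Hence $|\hat u(\theta)|>e^{-K_2}$ for some $|\theta-\theta_0|\le K_2/H$. For this $\theta$, the function $d=v_X-v_Y$ vanishes to the left of $-h$, and
$$\Bigl|\sum_r\chi\Bigl(\frac r{3h}\Bigr)e^{\mathrm i\eta r}d(r)\Bigr|=|\hat u(\theta)|>e^{-K_2}.$$

*Step 3: a large amplitude at this $\theta$.* Put $\Theta=K_2\Lambda^5/h$ and $\gamma=K_3/\rho$, and note that $\gamma\le K_2/(2h)$. Define
$$c_Z(k)=\sum_rv_Z(r+k)\overline{v_Z(r)},\qquad G(z)=\sum_kc_X(k)e^{zk},\qquad W(z)=\sum_rw(r)e^{-zr}.$$
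Then $c_Z$ is supported in $[-6\rho,6\rho]$ and $\hat c_Z=|\hat v_Z|^2$. By Lemma 5, each of the inequalities
$$|\hat d(\xi)|\ge e^{-K_3},\qquad|W(\gamma+\mathrm i\xi)|\ge e^{-K_3}$$
holds on $[-2\Theta,2\Theta]$ outside a set of length $\Theta/10$. Where the first holds, (6) gives $G(\mathrm i\xi)\ge e^{-3K_3}$.

Choose $\xi$ uniformly in $[-\Theta,\Theta]$, and obtain $\xi'$ by adding an independent Cauchy variable of scale $\gamma$. With probability at least $19/20$, we have $G(\mathrm i\xi)\ge e^{-3K_3}$. The function $e^{6\rho z}G(z)$ is bounded by $e^{13K_3}$ on $\operatorname{Re}z\le\gamma$. Given such a $\xi$, inequality (1) with $T=147K_3$ shows that $|G(\gamma+\mathrm i\xi')|\ge e^{-153K_3}$ with probability at least $9/10$.

Also, $|\xi'|>2\Theta$ has probability at most $1/10$. The density of $\xi'$ is at most $1/(2\Theta)$, so $\xi'$ lies in the exceptional set for $W$ with probability at most $1/20$. Hence there is $z=\gamma+\mathrm i\xi'$ with $|\xi'|\le2\Theta$ and $|G(z)W(z)|\ge e^{-154K_3}$.

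We have $G(z)W(z)=\sum_se^{-zs}\sum_kc_X(k)w(k+s)$, and the inner sum vanishes for $s<-7\rho$. Replacing $e^{-zs}$ by $\psi(s)=\chi(s/(200\rho))e^{-zs}$ therefore costs at most $n^{O(1)}e^{-200K_3}$. Thus
$$\Bigl|\sum_s\psi(s)\sum_kc_X(k)w(k+s)\Bigr|\ge e^{-155K_3}.\tag{7}$$
Substituting $w=f_X-f_Y$ rewrites the sum in (7) as
$$T_X-T_Y+\sum_rf_Y(r)\sum_k\psi(r-k)(c_Y-c_X)(k),\qquad T_Z=\sum_r\overline{v_Z(r)}\sum_s\psi(s+r)C_Z(s).$$

Suppose that every amplitude of the second kind at $\theta$ has $|a_X|,|a_Y|\le e^{-K_4}$. Then both weights $\chi(s/(500\rho))C_Z(s)$ are $K_4$-small at scale $h$. They may replace $C_Z$ in $T_Z$, where only $|s|\le403\rho$ contributes. By (6), $c_Y-c_X$ is also $K_4$-small at scale $h$.

Expand $\psi$ by Lemma 1 with parameter $K_4$. Its frequencies are at most $2\Theta+K_4/(200\rho)\le K_4/h$, so each inner sum above is at most
$$O(e^{400K_3-K_4})+n^{O(1)}e^{-K_4/\Lambda^3}\le e^{-200K_3}.$$
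The outer sums have $O(\rho)$ nonzero terms, with coefficients of modulus at most $1$. This contradicts (7).

So some amplitude at $\theta$ has $\max\{|a_X|,|a_Y|\}>e^{-K_4}$. By (5) with $a'=a$, it satisfies $|a_X|\ge e^{-K_4}/2$.

*Step 4: passing the phase.* Let $|\theta^*|\le K_1/h$. Go from $-\eta$ to $\theta^*$ in $k\le M$ equal steps of length at most $K_2/H$. Steps 2 and 3 give amplitudes $a^{(0)},\dots,a^{(k)}$ at frequencies within $K_2/H$ of the successive points, with $|a_X^{(j)}|\ge e^{-K_4}/2$.

Put $q_j=a_Y^{(j)}/a_X^{(j)}$ and $\delta=4e^{2K_4-K_5}$. By (4), $|q_0-1|\le\delta$. By (5), both $|q_j|^2$ and $q_{j+1}\overline{q_j}$ are within $\delta$ of $1$. Hence $|q_{j+1}-q_j|\le3\delta$, and $|q_k-1|\le4M\delta$.

Let $a^*$ be the amplitude of the first kind at $\theta^*$. Applying (5) to $a^*$ and $a^{(k)}$ gives $|a_X^*-a_Y^*\overline{q_k}|\le\delta$. Since $|a_Y^*|=O(\rho)$, we obtain $|a_X^*-a_Y^*|\le e^{-K_1}$.

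As $\theta^*$ was arbitrary, $\chi(r/\rho)w(r)$ is $K_1$-small at scale $h$. By Lemma 2, $\chi(r/h)w(r)$ is $K$-small, contrary to (3). ∎

### 3.4. Outline of our algorithm

The letters near the ends can be read directly. The $q$-th letter of a sample comes from one of the first $q$ edges, and it comes from the $q$-th edge with probability $2^{1-q}$. Likewise, the $q$-th letter from the end comes from one of the last $q$ edges, and from the $q$-th last edge with probability at least $2^{-q}$. The probabilities of these edges do not depend on $x$. Letter frequencies therefore determine the first and last $100$ letters one after another.

We find the other letters from left to right. Suppose that $x[1],\dots,x[p-1]$ are known. Put $\ell=\min\{p,n-p\}\ge100$ and $h_j=M^j$, and let $J$ be the largest integer with $h_J\le\ell/100$. For a letter $a$, define
$$P_a(r-1,r)=P_a(r,r-1)=\tfrac12\qquad\text{if }1\le p+r\le n\text{ and }x[p+r]=a,$$
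with all other entries zero. In particular, $P_a(0,-1)$ tells us whether $x[p]=a$.

The expressions $P_a$ are the *probes of level $0$*. If $X$ is a probe of level $j$ and $B$ is a composite for $h=h_j$, then $B(X)$ is a *probe of level $j+1$*. A probe of level $j$ is an $h_j$-matrix whose left part we can compute from the known prefix.

Put $N_j=\Lambda^{b(j+1)}$, with the constant $b$ large enough that $2N_j\ll N_{j+1}/2$ in the applications below. Since $J\le(\log n)/\Lambda$, the choice $C_0=\sqrt{2b}$ gives $b(J+2)\log\Lambda\le\Lambda$. That is,
$$N_{J+1}\le M.\tag{8}$$

Let $\Gamma=4^{-M}\mathbb Z$. The *table* of an $h_j$-matrix lists its view at all $\xi,\eta\in\Gamma$ with $|\xi|,|\eta|\le N_j/h_j$. Algorithm 1 estimates the table of a probe, which is passed to it as an expression.

**Algorithm 1.** $\mathsf{Estimate}(j,X)$

1. If $j=J$, return the sample means of the statistics given by Lemma 7.
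2. For each composite $B$ with filter frequencies in $\Gamma$, let $\tau_B:=\mathsf{Estimate}(j+1,B(X))$.
3. From the left part of $X$, compute the list of matrices given by Lemma 8.
4. Find $Y$ in the list such that, for all these $B$, the table of $B(Y)$ is within $2e^{-N_{j+1}}$ of $\tau_B$.
5. Return the table of $Y$.

We call $\mathsf{Estimate}(0,P_a)$ for each letter $a$ in the first sample, and recover $P_a(0,-1)$ by Fourier inversion.

### 3.5. Correctness and complexity of the algorithm

**Lemma 7.** *Let $X$ be a probe of level $J$, let $h=h_J$, and let $|\xi|,|\eta|\le N_J/h$. There is a function of one sample, bounded by $\exp(M^{O(1)})$, whose expectation is within $e^{-2N_J}$ of $V_h[X](\xi,\eta)$. It can be evaluated in time $\exp(M^{O(1)})$ times a polynomial in the length of the sample.*

*Proof.* In this proof the vertices have their original numbers. Reflect the path at $0$. A sample has the law of the output of a simple random walk on the doubled path, started at $0$ and stopped at $\pm n$.

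Let $Q$ be its transition matrix restricted to $|r|<n$, and let $Q_a$ be the part of $Q$ on edges labeled $a$. Let $\beta(r)=1/2$ for $|r|=n-1$, and $\beta(r)=0$ otherwise. Then $\delta_0^{\mathsf T}Q^{t_0}Q_{a_1}Q^{t_1}\cdots Q_{a_k}Q^{t_k}\beta$ is the probability that the sample lies in $\Sigma^{t_0}a_1\Sigma^{t_1}\cdots a_k\Sigma^{t_k+1}$. For absolutely summable power series $g_0,\dots,g_k$, the number
$$\delta_0^{\mathsf T}g_0(Q)\,Q_{a_1}\,g_1(Q)\cdots Q_{a_k}\,g_k(Q)\beta\tag{9}$$
is consequently the expectation of a function of the sample. This function is bounded by the product of the absolute coefficient sums, and dynamic programming evaluates it.

*Step 1: available factors.* To a function $\varphi$ on $[0,\infty)$, associate a start vector, a matrix and an end vector:
$$\varphi(|r|)-\varphi(2n-|r|),\qquad\sum_{j\in\mathbb Z}\bigl(\varphi(|r-r'+4jn|)-\varphi(|r+r'+2n+4jn|)\bigr),\qquad\varphi(n-r)+\varphi(n+r).\tag{10}$$
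For $\varphi(s)=e^{-\kappa s}$, put $G=(I-Q/\cosh\kappa)^{-1}$. Applying $I-Q/\cosh\kappa$ verifies that these three objects are
$$(1+e^{-2\kappa n})\tanh\kappa\cdot\delta_0^{\mathsf T}G,\qquad\tanh\kappa\cdot G,\qquad\frac{1+e^{-2\kappa n}}{\cosh\kappa}\,G\beta .$$
For $\kappa\ge1/n$, the series for $G$ has coefficient sum $O(n^2)$.

Call a smooth $\varphi$ *admissible* if $|\varphi|\le1$ and, for some $R\in[1,n]$, it vanishes on $[3R,\infty)$ and satisfies $|\varphi^{(k)}|\le(M^3k^2/R)^k$ for all $k\ge1$. Put $g(y)=\varphi(-R\ln y)/y$. This function vanishes for $y\le e^{-3}$, and
$$g^{(k)}(y)=y^{-k-1}\Bigl[\prod_{j=1}^k\Bigl(-R\frac d{ds}-j\Bigr)\varphi\Bigr](-R\ln y).$$
For $k=M^2$ this is at most $M^{8k}$ in modulus. Jackson's theorem gives a polynomial of degree $M^9$ within $e^{-M^2}$ of $g$ on $[0,1]$. It is bounded there by a constant, so its coefficient sum is $e^{O(M^9)}$.

Substituting $y=e^{-s/R}$ approximates $\varphi(s)$, with error $e^{-M^2}e^{-s/R}$, by a combination of functions $e^{-\kappa s}$ with $\kappa\ge1/R$. Thus each object in (10) is available as a factor in (9), with coefficient sum $\exp(M^{O(1)})$ and error $n^{O(1)}e^{-M^2}$ in Euclidean or operator norm.

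*Step 2: choosing the factors.* The probe $X$ is an alternating product of at most $4^J$ matrices $P_a$ and of filters, with total bandwidth at most $h$. The kernel of each filter is admissible, with $R$ equal to its own scale $H$. On rows within $3h$ of $\pm p$, the matrix in (10) equals the filter.

Put $\alpha(r)=\chi((r-p)/h)e^{\mathrm i\xi r}$ and $E=[p-3h,p+3h]$. Let $E'$ be the reflection of $E$ in the nearer of $0$ and $n$, taking $0$ in a tie. Lemma 3 with $L=2n$ gives $F$ of degree at most $M$ and coefficient sum at most $e^M$, within $e^{-3N_J}$ of $e^{\mathrm i\eta r}$ on $E$ and of $0$ on $E'$.

- If $p\le n/2$, use $\alpha(s)$ at the start and $e^{-M}\chi(s/n-1)F(n-s)$ at the end. The resulting vectors are $\alpha(|r|)$ and $e^{-M}(F(r)+F(-r))$.
- If $p>n/2$, reverse the product, all of whose factors are symmetric. Use $e^{-M}\chi(s/n-1)F(s)$ at the start and $\alpha(n-s)$ at the end. The resulting vectors are $e^{-M}(F(|r|)-F(2n-|r|))$ and $\alpha(|r|)$.

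These functions are admissible with $R=\ell$ or $R=n$, because $\ell<100Mh$. Only indices within $3h$ of $\pm p$ contribute to the product, and the two sides contribute equally. After multiplication by $\frac12e^{M-\mathrm i(\xi+\eta)p}$, the product is within $n^{O(1)}e^{-3N_J}$ of the view.

By (8) there are at most $M$ matrix factors, each of norm at most $1$. The replacements of Step 1 therefore add an error of only $n^{O(1)}e^{M-M^2}$. ∎

Let $X^\circ$ be obtained from an $h$-matrix $X$ by setting to zero all entries outside $[-3H,3H]^2$. This changes neither $V_h[X]$ nor any $V_H[B(X)]$.

**Lemma 8.** *Given the left part of an $h$-matrix $X$, one can list in time $\exp(M^{O(1)})$ some $h$-matrices with the same left part as $X^\circ$, such that one listed matrix $Y$ satisfies*
$$|V_H[B(Y)](\xi,\eta)-V_H[B(X)](\xi,\eta)|\le e^{-M}$$
*for all composites $B$ and all $|\xi|,|\eta|\le M/H$.*

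*Proof.* The $h$-matrices supported in $[-3H,3H]^2$ with the given left part are described by a linear program of size $n^{O(1)}$. Map each such $Y$ to its moments
$$\sum_{r,r'}Y(r,r')(r/H)^k(r'/H)^{k'},\qquad0\le k,k'\le M^3.$$
The possible values are covered by $\exp(M^{O(1)})$ cubes of side $4^{-M^3}$. For each cube, use linear programming to list a matrix with moments in that cube, if one exists.

Let $Y$ be the matrix listed for the cube of $X^\circ$. Taylor expansion shows that the Fourier transforms of $Y$ and $X^\circ$ differ by at most $e^{-M^2}$ at frequencies up to $11M^2/H$. Expand the cutoffs in the view of a composite by Lemma 1 with parameter $M^2$. Up to an error $n^{O(1)}e^{-M^2/\Lambda^3}$, the view becomes an integral of products of at most four such Fourier coefficients, against a measure of total variation $O(1)$. The claim follows. ∎

**Theorem 1.** *There is an algorithm that recovers every $x\in\Sigma^n$ from independent random end-to-end walks with probability at least $1-e^{-n}$. Its number of samples and its expected running time are*
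$$\exp\bigl(\exp\bigl(O(\sqrt{\log n\log\log n})\bigr)\bigr).$$

*Proof.* Each call makes $\exp(O(M))$ recursive calls, and the depth is $J\le M$. Over all positions and letters, the algorithm uses $\exp(M^{O(1)})$ statistics, each bounded by $\exp(M^{O(1)})$. They do not depend on its earlier answers. By Hoeffding's inequality and Lemma 7, $\exp(M^{O(1)})$ samples make all tables at level $J$ accurate to $e^{-N_J}$, and all letters near the ends correct, with probability at least $1-e^{-n}$.

Assume this event and that the prefix is correct. We show by downward induction that $\mathsf{Estimate}(j,X)$ is accurate to $e^{-N_j}$. By Lemma 8, the search in Line 4 succeeds. For any accepted $Y$, the tables of $B(X)$ and $B(Y)$ differ by at most $3e^{-N_{j+1}}$ whenever the filter frequencies lie in $\Gamma$.

Views are $n^{O(1)}$-Lipschitz in all frequencies, including those of the filters. Hence $B(X^\circ)$ and $B(Y)$ are $(N_{j+1}/2)$-close for every composite. By Proposition 1, $X^\circ$ and $Y$ are $2N_j$-close, which completes the induction.

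At level $0$ the table covers $[-\pi,\pi]^2$. Fourier inversion gives $P_a(0,-1)\in\{0,\frac12\}$ with error $o(1)$, and thus gives $x[p]$.

It suffices to compute with $M^{O(1)}$ bits. In particular, before Line 3 we replace the known entries by rational approximations of no larger modulus. This moves each view by less than $e^{-M}$, which the inequalities above allow. The total expected time is $\exp(M^{O(1)})$, the stated bound. ∎

**Corollary 1.** *The same bound holds when the vertices are labeled instead of the edges. It also bounds the length of a single random walk, from any starting vertex, that suffices to recover with high probability a path whose two end edges carry distinct sentinel letters.*

*Proof.* In the first case, label each edge with the set of labels of its endpoints. These sets and the label of the starting vertex determine all vertex labels.

In the second case, once a letter other than a given sentinel has appeared, the walk is at that sentinel's end exactly when the sentinel has since been read an odd number of times. We can therefore cut out independent end-to-end walks, at an expected cost of $O(n^2)$ steps each. ∎

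## 4. Lower bound

On a power of a palindrome, the output does not reveal the direction of travel. We use this symmetry to hide a small change inside a longer palindrome, and then repeat. The repeated substitution resembles the construction of Dudík and Schulman [14] for reconstruction from subsequences.

A *trial* on a palindrome $y$ of length $L$ is a random walk on its path that starts at one end and stops at its next visit to either end. Its *outcome* consists of the output and a bit telling whether it crossed the path. A trial crosses with probability $1/L$ and has expected length $L$. It visits each inner vertex at most twice in expectation.

The law $\pi_y$ of the outcome does not depend on the starting end. For palindromes $y,z$ of length $L$, put
$$\delta(y,z)=L\,\|\pi_y-\pi_z\|_1 .$$
A trial on a concatenation of palindromes splits into trials on its blocks, with a fair coin choosing the next block at each inner junction.

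Let $Q_m$ now be the transition matrix of simple random walk on $\{1,\dots,m-1\}$, killed at $0$ and $m$. With $\omega_a=\pi a/m$,
$$Q_m^k(j,j')=\frac2m\sum_{a=1}^{m-1}\cos^k(\omega_a)\sin(j\omega_a)\sin(j'\omega_a).\tag{11}$$

**Lemma 9.** *There are distinct binary palindromes $y,z$ of equal length with $\delta(y,z)$ arbitrarily small.*

*Proof.* We first show that $\|\pi_{0^m}-\pi_{0^{m+2}}\|_1=o(1/m)$. The probability of each noncrossing outcome is nondecreasing in $m$, so these outcomes contribute $1/m-1/(m+2)$.

A crossing of length $t$ has probability $f_m(t)=\frac12Q_m^{t-2}(1,m-1)$, which vanishes unless $t\equiv m\pmod2$. For such $t$, formula (11) and dominated convergence give
$$m^3f_m(t)=2\pi^2\sum_{a\ge1}(-1)^{a+1}a^2e^{-\pi^2a^2t/(2m^2)}+o(1),$$
uniformly for $\varepsilon\le t/m^2\le1/\varepsilon$. This range contributes $o(1/m)$. Longer crossings have probability $O(\varepsilon/m)$ by Markov's inequality. Shorter crossings also have probability $O(\varepsilon/m)$: the walk reaches the midpoint with probability $O(1/m)$, and Kolmogorov's inequality applies from there. Letting $\varepsilon\to0$ proves the claim.

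Take $y=0^m10^{m+4}10^m$ and $z=0^{m+2}10^m10^{m+2}$. Each has five blocks, and a trial contains at most nine block trials in expectation. Coupling these one by one gives $\delta(y,z)=o(1)$. ∎

**Lemma 10.** *Let $d$ be a sufficiently large integer. Suppose that distinct palindromes $y,z$ of length $L$ satisfy $\delta(y,z)\le e^{-d}$. Then there are distinct palindromes $y',z'$ of length $2d^{20}L$, over the same alphabet, with $\delta(y',z')\le e^{-\lceil3d/2\rceil}$.*

*Proof.* We use the usual pigeonhole argument for the Prouhet–Tarry–Escott problem. The power sums of orders $0,\dots,d-1$ of a subset of $\{2,4,\dots,2d^3\}$ take only $\exp(O(d^2\log d))$ joint values. So two distinct subsets have the same sums. Let $v,v'\in\{0,1\}^{2d^3}$ be their indicator strings.

Put $m=2d^{20}$. Pad $vv^{\mathrm R}$ and $v'v'^{\mathrm R}$ equally on both sides with zeros, obtaining palindromes $u,u'$ of length $m$. For $c=u-u'$, Taylor expansion at the multiples of $\pi$ gives
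$$|\hat c(\omega)|\le2d^3(4d^{-2})^d\le e^{-d}\qquad\text{if }\operatorname{dist}(\omega,\pi\mathbb Z)\le2d^{-5}.\tag{12}$$
Obtain $y'$ from $u$, and $z'$ from $u'$, by substituting $y$ for $0$ and $z$ for $1$.

Put $\Delta=\pi_z-\pi_y$ and $\varepsilon=\|\Delta\|_1$. The outcome of a trial on $y'$ is determined by the list $o_1,\dots,o_T$ of its block outcomes and by its final end. The probability of these data is
$$\sum2^{-(T-1)}\prod_{t=1}^T(\pi_y+u[j_t]\Delta)(o_t).$$
The sum is over the routes compatible with the crossing bits and the final end, and $j_t$ is the block used at time $t$. Expand the product in $\Delta$. The terms without $\Delta$ are the same for $u$ and $u'$.

Group the terms with at least two factors $\Delta$ by the first two times at which $\Delta$ is chosen. All other factors are then probability laws. The expected number of block trials is $m$ from the start, and at most $m^2L$ from any junction. These terms therefore have total $\ell^1$ norm at most $m^3L\varepsilon^2$.

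It remains to subtract the terms with exactly one factor $\Delta$. Suppose that there are $k+1$ crossings before it and $k'+1$ crossings after it. Summing over routes gives the coefficient
$$\frac14\sum_{(\iota,\iota')}\sum_jc[j]\,Q_m^k(1,j-\iota)\,Q_m^{k'}(j-\iota',j_0).\tag{13}$$
Here $j_0\in\{1,m-1\}$ records the final end. The pair $(\iota,\iota')\in\{0,1\}^2$ has unequal entries if the marked block trial crosses, and equal entries otherwise.

For fixed $k$ and $k'$, the possible lists of unmarked outcomes have total $\pi_y$-mass $1$. Indeed, each crossing contributes $1/L$, each run of noncrossings of unrestricted length contributes $L$, and there are $k+k'+2$ of each. So these terms have norm at most $\varepsilon$ times the sum of the moduli of (13) over $k$, $k'$, $j_0$ and the crossing bit.

Since $c$ is supported near $m/2$, only $k,k'\ge m/3$ contribute. Expand both matrices by (11). If both frequencies are within $d^{-5}$ of $\pi\mathbb Z$, then (12) bounds the sum over $j$. Otherwise, one frequency satisfies $|\cos\omega_a|^{m/3}\le e^{-d^{10}/3}$. The geometric sums over $k$ and $k'$ each cost $O(m^2)$. The total is thus at most $m^{O(1)}\varepsilon e^{-d}$.

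Multiplying by the new length $mL$ gives
$$\delta(y',z')\le m^{O(1)}\bigl(\delta(y,z)e^{-d}+\delta(y,z)^2\bigr)\le d^{O(1)}e^{-2d}.\qquad∎$$

**Theorem 2.** *For all sufficiently large $n$, any algorithm that recovers every $x\in\{0,1\}^n$ with probability at least $2/3$ needs $\exp(\exp(\Omega(\sqrt{\log n})))$ samples.*

*Proof.* Fix a large $d_0$. Start from Lemma 9 and apply Lemma 10 repeatedly, with $d_{j+1}=\lceil3d_j/2\rceil$. After $j$ steps we have distinct palindromes $y_j,z_j$ of length $L_j=\exp(O(j^2))$ with $\delta(y_j,z_j)\le e^{-d_j}$. The largest $j$ with $L_j\le n$ is $\Omega(\sqrt{\log n})$.

Append $n-L_j$ zeros to both palindromes. An end-to-end walk makes at most $n^2$ trials on the initial block in expectation. Coupling them one by one shows that the two sample laws have total variation distance at most $n^2e^{-d_j}$. Distinguishing them with probability $2/3$ requires at least $e^{d_j}/(3n^2)$ samples, and $d_j\ge(3/2)^j$. ∎

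The two theorems leave a factor $\sqrt{\log\log n}$ in the innermost exponent. Our algorithm also relies on a known prefix, so it does not cover a single walk on an unmarked cycle.
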